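\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_{\mathrm m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cone}{cone}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
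\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Pushforwards to semi-abelian varieties]{Pushforwards of lc pairs under maps to semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a log canonical pair $(X,\Delta)$ and a Cartier divisor $D\sim_{\Q}m(K_X+\Delta)$ with $m>1$, Meng proved that the pushforward of $\cO_X(D)$ to an abelian variety becomes globally generated on an isogenous cover. We extend this theorem to all semi-abelian varieties $G$. Global generation holds on every sufficiently fine toroidal compactification of $G$, boundary included. The main new tool is a summation formula for log pluricanonical sections. When $G$ is a torus, it gives an explicit and sharp isogeny. We also settle the case $m=1$: the result holds for pairs which are klt over $G$, and it holds for all lc pairs if and only if $G$ is a torus.
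\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper is about the global generation of pushforwards of log pluricanonical sheaves to semi-abelian varieties over $\C$. Consider first a morphism $f$ from a projective pair $(X,\Delta)$ to an abelian variety, and a Cartier divisor $D\sim_\Q m(K_X+\Delta)$ with $m\ge1$. The sheaf $f_*\cO_X(D)$ becomes globally generated on an isogenous cover for pluricanonical bundles of smooth varieties by \cite{CJ18,PPS17,LPS20}, and for klt pairs by \cite{Men21,Jia22}. Meng \cite[Theorem 1.4]{Men26} recently proved the same for log canonical (lc) pairs when $m>1$. For lc pairs and $m=1$ there are counterexamples, see \cite{Men26,BA26}.

The basic examples of lc pairs are compactifications of smooth open varieties. The Albanese variety of an open variety is semi-abelian. The results above only see its compact quotient, and they are empty when it is a torus. Generic vanishing for perverse sheaves on semi-abelian varieties is developed in \cite{LMW21}, and generic vanishing on the compact quotient is applied to open varieties in \cite{BT26}. As far as we know, the global generation theorem has not been extended to semi-abelian varieties, even for canonical bundles of smooth varieties. We extend it here for lc pairs.

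To state the result, we fix a semi-abelian variety
\[
0\longrightarrow T\longrightarrow G\stackrel{\pi}{\longrightarrow}A\longrightarrow0,
\]
where $T$ is a torus and $A$ is an abelian variety. Let $M$ be the character lattice of $T$ and $N$ its dual. A complete fan $\Sigma$ in $N_\R$ defines a toric variety $T_\Sigma$ and a compactification $G_\Sigma:=G\times^TT_\Sigma$ of $G$. Multiplication by $n\ge1$ extends to a finite morphism $[n]\colon G_\Sigma\to G_\Sigma$.

\begin{defi}\label{defi:log map}
Let $(X,\Delta)$ be a projective lc pair. A rational map $f\colon X\dashrightarrow G$ is a \emph{log map} if it is defined at the generic point of every prime divisor of $X$ which is not a component of $\lfloor\Delta\rfloor$. The pair is \emph{klt over $G$} if $f$ is not defined at the generic point of any lc place of $(X,\Delta)$.

Let $U$ be the domain of $f$ and $U_n:=U\times_{G,[n]}G$. Let $X_{n,\Sigma}$ be the normalization of the closure of $U_n$ in $X\times G_\Sigma$, with projections $\varphi_n$ and $f_n$.
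\begin{center}
\begin{tikzcd}
X_{n,\Sigma}\arrow[r,"\varphi_n"]\arrow[d,"f_n"]&X\arrow[d,dashed,"f"]\\
G_\Sigma\arrow[r,"{[n]}"]&G_\Sigma
\end{tikzcd}
\end{center}
For a Cartier divisor $D$ on $X$, we put $\cF_{n,\Sigma}(D):=(f_n)_*\varphi_n^*\cO_X(D)$.
\end{defi}

If $f$ extends to a morphism $X\to G_\Sigma$, then $\cF_{1,\Sigma}(D)=f_*\cO_X(D)$. Every morphism $f$ to an abelian variety is a log map. In that case $\cF_{n,\Sigma}(D)=[n]^*f_*\cO_X(D)$, and klt over $G$ means klt. In general, the pair is klt over $G$ whenever $U\to G$ is proper and $(U,\Delta|_U)$ is klt.

\begin{thm}\label{thm:main}
Let $f\colon X\dashrightarrow G$ be a log map from a projective lc pair $(X,\Delta)$ to a semi-abelian variety. Let $D\sim_\Q m(K_X+\Delta)$ be a Cartier divisor, where $m\ge1$ is rational. Assume that
\[
\text{\rm(a) } m>1,\qquad\text{or}\qquad\text{\rm(b) }(X,\Delta)\text{ is klt over }G,\qquad\text{or}\qquad\text{\rm(c) }G\text{ is a torus}.
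\]
Then the following hold.
\begin{enumerate}
\item There are a complete fan $\Sigma_0$, independent of $D$, and an integer $n_0\ge1$ such that $\cF_{n,\Sigma}(D)$ is globally generated for every refinement $\Sigma$ of $\Sigma_0$ and every positive multiple $n$ of $n_0$.
\item For every complete fan $\Sigma$, there is an integer $n\ge1$ such that $\cF_{1,\Sigma}(D)$ is a quotient of a finite direct sum of copies of $[n]_*\cO_{G_\Sigma}$.
\item In cases {\rm(b)} and {\rm(c)}, one integer $n_0$ works in {\rm(1)} for all the divisors $lD$ with $l\ge1$.
\end{enumerate}
\end{thm}

For $G=A$, case (a) is \cite[Theorem 1.4]{Men26} and case (b) is \cite[Theorem 1.1]{Men21}. We use these two theorems as input. Statement (3) also holds in case (a) if log canonical rings are finitely generated in dimension $\dim X$, see Remark \ref{rem:fg}. We do not prove it without that assumption.

The simplest instance of Theorem \ref{thm:main} concerns smooth open varieties, and its statement needs no compactification of $G$.

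\begin{coro}\label{coro:open}
Let $f\colon U\to G$ be a proper morphism from a smooth quasi-projective variety to a semi-abelian variety. There is an integer $n\ge1$ such that, for every $l\ge1$, the sheaf $[n]^*f_*\omega_U^{\otimes l}$ is generated by the logarithmic $l$-canonical forms on $U_n$. In particular, if $f$ is finite, then the logarithmic canonical forms on $U_n$ have no common zero in $U_n$.
\end{coro}

For a torus, $\Sigma_0$ and $n_0$ are explicit. Each prime divisor $E\subset X$ has a vector $v_E\in N$ such that $\langle u,v_E\rangle$ is the order along $E$ of the pullback of the character $u\in M$. Call a finite set $\cA\subset N\setminus\{0\}$ \emph{admissible} if it contains every nonzero $v_E$ and generates $N_\R$ as a convex cone. A \emph{basis in $\cA$} is a subset which is a basis of $N_\R$. Let $d(\cA)$ be the least positive integer $d$ such that $dN\subseteq\sum_{v\in I}\Z v$ for every basis $I$ in $\cA$. Call a complete fan $\Sigma$ \emph{adapted} to $\cA$ if $\cone(I)$ is a union of cones of $\Sigma$ for every basis $I$ in $\cA$.

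\begin{thm}\label{thm:torus}
In case {\rm(c)} of Theorem \ref{thm:main}, let $\cA$ be admissible. Then $\cF_{n,\Sigma}(D)$ is globally generated whenever $\Sigma$ is adapted to $\cA$ and $d(\cA)$ divides $n$.
\end{thm}

This contains the freeness theorem of Popa and Schnell \cite{PS14} over $\PP^r$. Indeed, given any morphism $f\colon X\to\PP^r$ and an integer $m\ge1$, add to $\Delta$ the pullbacks of $r+1$ general hyperplanes. The primitive generators of the fan of $\PP^r$ form an admissible set with $d(\cA)=1$, and this fan is adapted to it. So $f_*\cO_X(D)\otimes\cO_{\PP^r}(m(r+1))$ is globally generated.

\subsection*{Sketch of the proof of Theorem \ref{thm:main}}
Two features separate the semi-abelian case from the abelian one. First, $[n]$ ramifies along the boundary, so $\cF_{n,\Sigma}(D)$ is usually not the pullback of $\cF_{1,\Sigma}(D)$. The latter sheaf need not even be nef: squaring on $\Gm$ and $D=0$ give $\cO_{\PP^1}\oplus\cO_{\PP^1}(-1)$. Second, the proofs in \cite{LPS20,Men21,Men26} rest on twisting by $\Pic^0$ and on the Fourier--Mukai transform, while a complete toric variety has no $\Pic^0$.

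We twist instead by monomials $x^u$ with real exponents $u\in M_\R$. The following formula is the heart of the paper.

\begin{thm}[see Theorem \ref{thm:summation}]\label{thm:intro summation}
Let $(X,\Delta)$ be a log smooth lc pair which is projective over an affine variety, and let $D\sim_\Q m(K_X+\Delta)$ be Cartier, with $m\ge1$ rational. Let $x_1,\ldots,x_r$ be units on $X\setminus\lfloor\Delta\rfloor$. Let $Q\subset\R^r$ be a lattice polytope such that the monomials $x^{-u}$, for $u$ a vertex of $Q$, generate an invertible sheaf $\cO_X(H_Q)$. Then, inside $\C(X)$,
\[
H^0(X,D+H_Q)=\sum_{u\in Q}H^0\Bigl(X,D+\Bigl\lfloor\sum_iu_i\dv(x_i)\Bigr\rfloor\Bigr).
\]
\end{thm}

To prove it, we cut $Q$ in two and split a section accordingly, using Ambro's injectivity theorem. For $m>1$ the two pieces have to overlap, but their width is still at most $1-\frac1{2m}$ times that of $Q$. Repeating the cut makes the pieces so small that rounding down no longer distinguishes them from points. The formula is a global and pluricanonical analogue of the summation formula for multiplier ideals \cite{Mus02,Tak06,JM08}. The use of injectivity theorems for division problems goes back to \cite{EP08}. We absorb the fixed part of a linear system into the boundary as in \cite{PS14,Men21,Men26}. For toric varieties, the line bundles obtained by rounding down $\dv(x^u)$ are the summands of $[n]_*\cO$, see \cite{Tho00,HHL24}.

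A local section of $\cF_{n,\Sigma}(D)$ is a global section with poles bounded by a large polytope. The summation formula writes it as a combination of sections which are global over $A$. This reduces Theorem \ref{thm:main} to a statement about one sheaf on $A$, see Proposition \ref{prop:reduction}. Case (c) follows at once, and case (a) follows from Meng's theorem.

In case (b) with $m=1$, the sheaf on $A$ is still the pushforward of an lc pair which is usually not klt, so neither \cite{Men21} nor \cite{Men26} applies to it. We treat it in Proposition \ref{prop:m=1} by descending a tower of $\PP^1$-bundles. Each step uses a ramified base change and the semisimplicity of polarizable Hodge modules.

\bigskip

Finally, we show that the restrictions in our results are necessary.

\begin{thm}\label{thm:counter m=1}
Let $G$ be a semi-abelian variety which is not a torus. There is a log map to $G$ from a log smooth pair $(X,\Delta)$, with $\Delta$ reduced, such that $\cF_{n,\Sigma}(K_X+\Delta)$ is not globally generated at any point of $G$, for any $n$ and any $\Sigma$.
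\end{thm}

\begin{thm}\label{thm:counter sharp}
Let $m\ge1$ be rational.
\begin{enumerate}
\item Theorem \ref{thm:main}{\rm(1)} does not hold for arbitrary fans. There is an example with $G=\Gm^2$ and $G_\Sigma=\PP^2$ in which $\cF_{n,\Sigma}(D)$ is not globally generated for any $n$.
\item The integer $d(\cA)$ in Theorem \ref{thm:torus} is sharp. For every basis $v_1,\ldots,v_r\in N$ of $N_\R$, there is an example in which $\cA=\{\pm v_1,\ldots,\pm v_r\}$ is admissible and $\cF_{n,\Sigma}(D)$ is globally generated only if $d(\cA)$ divides $n$.
\end{enumerate}
\end{thm}

The construction in Theorem \ref{thm:counter m=1} extends the example over an elliptic curve in \cite[Theorem 1.7]{Men26}.

\section{Preliminaries}\label{sec:prelim}

The ground field is $\C$. Boundaries are effective $\Q$-divisors, and pairs are projective unless we say otherwise. Our terminology for singularities follows \cite{KM98}. The covers which occur below may be disconnected, and results about varieties are then applied to each component. We regard sections of a divisor as rational functions.

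Let $f\colon X\dashrightarrow G$ be a log map such that $g:=\pi\circ f$ is a morphism. If $e$ is a section of $\pi$ over an open set $S\subseteq A$, then $f-e\circ g$ is a rational map from $g^{-1}(S)$ to $T$. It gives a vector $v_E\in N$ for each prime divisor $E\subset X$ which meets $g^{-1}(S)$. This vector does not depend on $e$, and it vanishes unless $E\subseteq\lfloor\Delta\rfloor$. Admissible sets, the integer $d(\cA)$ and adapted fans are then defined as in Section \ref{sec:intro}. The hyperplanes spanned by subsets of $\cA$ cut out an adapted fan, and a refinement of an adapted fan is adapted.

\begin{defi}
A coherent sheaf on $A$ is \emph{$\Pic^0$-generated} if it is a quotient of a finite direct sum of line bundles in $\Pic^0(A)$.
\end{defi}

The sheaf $[k]_*\cO_A$ is the direct sum of the $k$-torsion line bundles. So a coherent sheaf $\cV$ is a quotient of a finite direct sum of torsion line bundles if and only if $[k]^*\cV$ is globally generated for all sufficiently divisible $k$. Such a sheaf is $\Pic^0$-generated.

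\begin{defi}[\cite{Men26}]
A \emph{canonical direct summand} on a projective variety $Z$ is a direct summand of $h_*\omega_W$, for some morphism $h\colon W\to Z$ with $W$ smooth, projective and possibly disconnected.
\end{defi}

We now collect the results which we quote. Every isogeny onto $A$ is dominated by some $[k]$, so the first one can be stated as follows.

\begin{thm}[{\cite[Theorem 1.1]{Men21}, \cite[Theorem 1.4]{Men26}}]\label{thm:Meng}
Let $(X,\Delta)$ be an lc pair, $g\colon X\to A$ a morphism, and $D\sim_\Q m(K_X+\Delta)$ a Cartier divisor with $m\ge1$ rational. If $(X,\Delta)$ is klt or $m>1$, then $[k]^*g_*\cO_X(D)$ is globally generated for all sufficiently divisible $k$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.3]{Shi16}}]\label{thm:Shibata}
Let $(X,\Delta)$ be an lc pair, $g\colon X\to A$ a morphism, and $D\sim_\Q K_X+\Delta$ a Cartier divisor. For every $j\ge1$, the set of $\alpha\in\Pic^0(A)$ with $h^0(A,g_*\cO_X(D)\otimes\alpha)\ge j$ is a finite union of torsion translates of abelian subvarieties.
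\end{thm}

\begin{thm}[{\cite[Theorem 2.3]{Amb14}, \cite[Theorem 6.1]{Fuj17}}]\label{thm:injectivity}
Let $Y$ be a smooth variety which is projective over an affine variety. Let $\Gamma$ be a $\Q$-divisor with simple normal crossing support and coefficients in $[0,1]$. Let $L$ be a Cartier divisor such that $L-(K_Y+\Gamma)$ is semiample. If $E$ is an effective Cartier divisor with $\Supp E\subseteq\Supp\Gamma$, then $H^i(Y,\cO_Y(L))\to H^i(Y,\cO_Y(L+E))$ is injective for every $i$.
\end{thm}

The references treat the case $L\sim_\Q K_Y+\Gamma$. The statement above follows by adding to $\Gamma$ a general $\Q$-divisor in the semiample class.

\begin{lemma}\label{lem:cds}
Let $Z$ be a projective variety.
\begin{enumerate}
\item If $(W,B)$ is klt, $L\sim_\Q K_W+B$ is Cartier and $h\colon W\to Z$ is a morphism, then $h_*\cO_W(L)$ is a canonical direct summand.
\item Let $\cG$ be a canonical direct summand on $Z$ and $q\colon Z\to Z'$ a morphism to a projective variety. Then every $R^iq_*\cG$ is a canonical direct summand. If $H$ is a $q$-ample Cartier divisor, then $R^iq_*(\cG(H))=0$ for $i>0$.
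\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is the cyclic covering trick, see the proof of \cite[Lemma 3.1]{Men21}. For $R^iq_*\cG$, see \cite[Theorem 3.4 and Corollary 2.24]{Kol86b}. The vanishing is the relative form of \cite[Theorem 2.1]{Kol86a}, see also \cite[Theorem 1.6]{Fuj17}.
\end{proof}

\section{Positivity of pushforwards to semi-abelian varieties}\label{sec:positivity}

This section contains the proofs of Theorems \ref{thm:main} and \ref{thm:torus}. We begin with the summation formula, for which we use the following local setting.

Let $(X,\Delta)$ be an lc pair which is projective over an affine variety $S$. Let $D\sim_\Q m(K_X+\Delta)$ be Cartier, with $m\ge1$ rational. Let $u\mapsto x^u$ be a homomorphism $M\to\C(X)^*$ such that every $\dv(x^u)$ is supported on $\lfloor\Delta\rfloor$. For a prime divisor $E$ over $X$, define $v_E\in N$ by $\langle u,v_E\rangle=\ord_E(x^u)$. For $u\in M_\R$, the divisor $\dv(x^u):=\sum_{E\subset X}\langle u,v_E\rangle E$ is $\R$-Cartier, and we put
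\[
V_u:=H^0\bigl(X,D+\lfloor\dv(x^u)\rfloor\bigr)\subseteq\C(X).
\]

A \emph{rational polytope} is the convex hull $Q$ of a nonempty finite subset of $M_\Q$. Its support function is $h_Q(v):=\max_{u\in Q}\langle u,v\rangle$. For a projective log resolution $\mu\colon Y\to X$ of $(X,\Delta)$, let
\[
H_Q:=\sum_{E\subset Y}h_Q(v_E)E.
\]
We say that $\mu$ \emph{resolves} $Q$ if, for some $k\ge1$ such that $kQ$ is a lattice polytope, the functions $x^{-u}$ with $u$ a vertex of $kQ$ generate an invertible $\cO_Y$-module. This module is then $\cO_Y(kH_Q)$. Hence $H_Q$ is semiample, and its pullback has coefficient $h_Q(v_E)$ along every prime divisor $E$ over $Y$. Any finite set of rational polytopes can be resolved simultaneously.

Let $\Delta_Y$ be the sum of $\mu_*^{-1}\Delta$ and all the exceptional prime divisors. Write
\[
K_Y+\Delta_Y=\mu^*(K_X+\Delta)+J,\qquad D_Y:=\mu^*D+mJ\sim_\Q m(K_Y+\Delta_Y).
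\]
Here $J$ is effective and exceptional. Both $H_Q$ and the fractional part of $D_Y$ are supported on $\lfloor\Delta_Y\rfloor$. If $\mu$ resolves $Q$, we put
\[
V(Q):=H^0\bigl(Y,\lfloor D_Y+H_Q\rfloor\bigr)\subseteq\C(X).
\]
This does not depend on $\mu$. Indeed, on a higher log resolution $\nu\colon Y'\to Y$, the divisor $D_{Y'}-\nu^*D_Y$ is effective and $\nu$-exceptional, because $(Y,\Delta_Y)$ is lc.

\begin{lemma}\label{lem:cut}
Let $Q$ be a rational polytope, $\ell\in N$, and $t\in\Q\cap\ell(Q)$. Put
\[
R_1:=Q\cap\{\ell\le t\},\qquad R_2:=Q\cap\{\ell\ge t\},\qquad Q_i:=\frac{m-1}mQ+\frac1mR_i\subseteq Q.
\]
Then $V(Q)=V(Q_1)+V(Q_2)$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ is clear, so we may assume $V(Q)\ne0$. Let $R_0:=R_1\cap R_2$. The $\cO(S)$-module $V(Q)$ is finitely generated. Choose $\mu\colon Y\to X$ which resolves $Q,Q_1,Q_2,R_0,R_1,R_2$, and on which $V(Q)$ generates an invertible sheaf $\cO_Y(P)$. Then $P$ is a base point free Cartier divisor and
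\[
F:=D_Y+H_Q-P\ge0.
\]
We may also assume that $\Delta_Y+F$ has simple normal crossing support.

\emph{Step 1.} We construct four adjoint divisors. For $R\in\{R_0,R_1,R_2,Q\}$, let
\[
\Lambda_R:=\frac1m(D_Y+H_R)+\frac{m-1}mP.
\]
Then $\Lambda_R-(K_Y+\Delta_Y)\sim_\Q\frac1mH_R+\frac{m-1}mP$ is semiample. Define an integral divisor $L_R$ as follows. If a prime divisor has coefficient $\lambda$ in $\Lambda_R$ and $\delta$ in $\Delta_Y$, its coefficient in $L_R$ is
\[
\lfloor\lambda\rfloor\quad\text{if }\delta=1,\qquad\lceil\lambda-\delta\rceil\quad\text{if }\delta<1.
\]
Put $\Gamma_R:=\Delta_Y+L_R-\Lambda_R$. Its coefficients lie in $(0,1]$ along $\lfloor\Delta_Y\rfloor$ and in $[0,1)$ elsewhere. Outside $\Supp(\Delta_Y+F)$ we have $\Lambda_R=P$, so they vanish there. Thus $(Y,\Gamma_R)$ is log smooth lc, $\lfloor\Delta_Y\rfloor\subseteq\Supp\Gamma_R$, and $L_R-(K_Y+\Gamma_R)$ is semiample.

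Our rounding is monotone in $\lambda$ and fixes integers. Since $\Lambda_Q=P+\frac1mF\ge P$, we get $L_Q\ge P$. For $i=1,2$ we have
\[
\Lambda_{R_i}=D_Y+H_{Q_i}-\frac{m-1}mF\le D_Y+H_{Q_i}.
\]
The right hand side is integral outside $\lfloor\Delta_Y\rfloor$, and we round down along $\lfloor\Delta_Y\rfloor$. So $L_{R_i}\le D_Y+H_{Q_i}$. Therefore
\begin{equation}\label{eq:sandwich}
V(Q)\subseteq H^0(Y,L_Q),\qquad H^0(Y,L_{R_i})\subseteq V(Q_i)\quad(i=1,2).
\end{equation}

\emph{Step 2.} We split the sections of $L_Q$. We have
\[
\max(h_{R_1},h_{R_2})=h_Q,\qquad\min(h_{R_1},h_{R_2})=h_{R_0}.
\]
The second equality holds because every segment from a point of $R_1$ to a point of $R_2$ meets $R_0$. It implies that the effective divisors $H_{R_1}-H_{R_0}$ and $H_{R_2}-H_{R_0}$ have disjoint supports. Indeed, a prime divisor over $Y$ centered at a common point would have positive coefficient in the pullbacks of both.

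It follows that $E_i:=L_{R_i}-L_{R_0}$, for $i=1,2$, are effective divisors with disjoint supports contained in $\lfloor\Delta_Y\rfloor$, and that $L_Q=L_{R_0}+E_1+E_2$. So the Koszul sequence
\[
0\longrightarrow\cO_Y(L_{R_0})\longrightarrow\cO_Y(L_{R_1})\oplus\cO_Y(L_{R_2})\longrightarrow\cO_Y(L_Q)\longrightarrow0
\]
is exact. Since $\Supp E_1\subseteq\Supp\Gamma_{R_0}$, the map $H^1(Y,L_{R_0})\to H^1(Y,L_{R_1})$ is injective by Theorem \ref{thm:injectivity}. Hence $H^0(Y,L_Q)=H^0(Y,L_{R_1})+H^0(Y,L_{R_2})$, and we conclude by \eqref{eq:sandwich}.
\end{proof}

\begin{thm}\label{thm:summation}
For every rational polytope $Q\subset M_\R$, we have $V(Q)=\sum_{u\in Q}V_u$.
\end{thm}

\begin{proof}
Let $u\in Q$ and $0\ne s\in V_u$. The $\R$-Cartier divisor $\dv(s)+D+\dv(x^u)$ is effective, and so is its pullback to $Y$. Since $\mu^*D\le D_Y$ and $\mu^*\dv(x^u)\le H_Q$, we get $s\in V(Q)$.

For the converse, apply Lemma \ref{lem:cut} with $t$ the midpoint of the interval $\ell(Q)$. The polytopes $Q_1$ and $Q_2$ lie in $Q$, and the length of $\ell(Q_i)$ is $1-\frac1{2m}$ times that of $\ell(Q)$. Repeat this for each piece, letting $\ell$ run cyclically through a basis of $N$. We find that for every $\varepsilon>0$, the space $V(Q)$ is a finite sum of spaces $V(Q')$, where $Q'\subseteq Q$ is a rational polytope of diameter less than $\varepsilon$.

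For $u\in Q$, consider the set
\[
O_u:=\bigl\{u'\in M_\R\bigm|\langle u',v_E\rangle<\lfloor\langle u,v_E\rangle\rfloor+1\text{ for all prime divisors }E\subset X\bigr\}.
\]
Only finitely many of these $v_E$ are nonzero, so $O_u$ is an open neighborhood of $u$. As $Q$ is compact, for small $\varepsilon$ each $Q'$ lies in some $O_u$ with $u\in Q$. Then $\lfloor h_{Q'}(v_E)\rfloor\le\lfloor\langle u,v_E\rangle\rfloor$ for every $E\subset X$. Since $\mu_*D_Y=D$ is integral, this gives $V(Q')\subseteq V_u$.
\end{proof}

Theorem \ref{thm:intro summation} is the case $Y=X$. The next lemma bounds the denominators of the exponents. We keep the local setting, and admissibility refers to the vectors $v_E$ with $E\subset X$.

\begin{lemma}\label{lem:denominators}
Let $\cA$ be admissible and $d=d(\cA)$. Let $\sigma$ be a maximal cone of a complete fan $\Sigma$, and let $w\in M_\Q$ and $u\in w-\sigma^\vee$. Assume that either
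\begin{enumerate}
\item[(i)] $\Sigma$ is adapted to $\cA$, or
\item[(ii)] $w=0$ and every ray of $\Sigma$ contains an element of $\cA$.
\end{enumerate}
Then there is $u'\in\frac1dM\cap(w-\sigma^\vee)$ such that $V_u\subseteq V_{u'}$.
\end{lemma}

\begin{proof}
The set
\[
\Pi:=\{u'\in M_\R\mid\langle u',v\rangle\ge\lfloor\langle u,v\rangle\rfloor\text{ for all }v\in\cA\}
\]
contains $u$, and it is bounded because $\cA$ generates $N_\R$ as a cone. We have $V_u\subseteq V_{u'}$ for all $u'\in\Pi$. Moreover, a point at which all the elements of some basis in $\cA$ take integer values lies in $\frac1dM$. In case (ii), any vertex of $\Pi\cap(-\sigma^\vee)$ is therefore as required.

In case (i), choose $v_0$ in the interior of $\sigma$ and outside all proper subspaces spanned by subsets of $\cA$. Let $u'\in\Pi$ minimize $\langle\cdot,v_0\rangle$. By the theorems of Farkas and Carath\'eodory, $v_0\in\cone(I)$ for a linearly independent set $I\subseteq\cA$ such that $\langle u',v\rangle=\lfloor\langle u,v\rangle\rfloor$ for all $v\in I$. By the choice of $v_0$, the set $I$ is a basis, so $u'\in\frac1dM$. Now $\cone(I)$ is a union of cones of $\Sigma$ and contains an interior point of $\sigma$, so it contains $\sigma$. Since $u-u'$ is nonnegative on $I$, we get $u'\in u-\sigma^\vee\subseteq w-\sigma^\vee$.
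\end{proof}

We return to a log map $f\colon X\dashrightarrow G$ from a projective lc pair, and we assume that $g=\pi\circ f$ is a morphism. For $d\ge1$, let $\psi\colon X_d\to X$ be the normalization of $X$ in $U_d$. Put
\[
K_{X_d}+\Delta_d=\psi^*(K_X+\Delta),\qquad D_d:=\psi^*D.
\]
Every prime divisor of $X$ outside $U$ has coefficient one in $\Delta$, and $\psi$ is \'etale over $U$. So $\Delta_d$ is effective, and the projection $U_d\to G$ is a log map from $(X_d,\Delta_d)$. By \cite[Proposition 5.20]{KM98} and its proof, this pair is lc, and its lc places lie over those of $(X,\Delta)$. In particular, it is klt over $G$ if $(X,\Delta)$ is. Since $X\times_{A,[d]}A$ is finite over $X$, the map $U_d\to G\to A$ extends to a morphism $g_d\colon X_d\to A$.

\begin{prop}\label{prop:reduction}
In this situation, let $D\sim_\Q m(K_X+\Delta)$ be Cartier, with $m\ge1$ rational. Let $\cA$ be admissible and $d=d(\cA)$. Assume that $[k]^*(g_d)_*\cO_{X_d}(D_d)$ is globally generated, and put $n=dk$. Let $\Sigma$ be a complete fan.
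\begin{enumerate}
\item If $\Sigma$ is adapted to $\cA$, then $\cF_{n,\Sigma}(D)$ is globally generated.
\item If every ray of $\Sigma$ contains an element of $\cA$, then $\cF_{1,\Sigma}(D)$ is a quotient of a finite direct sum of copies of $[n]_*\cO_{G_\Sigma}$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1.} We describe the cover locally over $A$. Let $S\subseteq A$ be an affine open set over which $\pi$ has a section $e$. It identifies $G_\Sigma|_S$ with $T_\Sigma\times S$. Put
\[
X':=\{(p,a)\in X\times S\mid g(p)=na\}.
\]
This is \'etale over $X$ and projective over $S$. The formula $x(p,a):=f(p)-ne(a)$ defines a rational map $x\colon X'\dashrightarrow T$, and hence functions $x^u$ for $u\in M$. Together with the pullbacks of $\Delta$ and $D$, they put each component of $X'$ in the local setting above. A prime divisor of $X'$ has the same vector as its image in $X$, so $\cA$ is admissible there. We define $V_u$ on $X'$ componentwise.

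The part of $U_n$ over $S$ is the $T[n]$-torsor
\[
\{((p,a),t)\in X'\times T\mid p\in U,\ nt=x(p,a)\}
\]
over a dense open subset of $X'$, and $f_n$ sends $((p,a),t)$ to $(t,a)$. For $w\in\frac1nM$, let $x^w$ denote the value of the character $nw$ at $t$. For $w\in M$ this agrees with the previous notation. The rational eigenfunctions of $T[n]$ are the functions $sx^w$, where $s$ is a rational function on $X'$.

\emph{Step 2.} Let $u\in\frac1dM$ and $s\in V_u$. We claim that $sx^u$ is an $\cO(S)$-linear combination of global sections of $\cF_{n,\Sigma}(D)$.

Let $X'':=X_d\times_{A,[k]}A$, with second projection $g''$, and let $D''$ be the pullback of $D$. The map $(p,z)\mapsto((p,kz),\pi(z))$ identifies $U_n/T[k]$ with a dense open subset of $X''$. It extends to a morphism $X_{n,\Sigma}\to X''$ over $A$, because $X''$ is finite over $X$. Since $nu\in kM$, the function $sx^u$ is invariant under $T[k]$, so it is a rational function on the normal scheme $g''^{-1}(S)$. On the components where $s\neq0$, the divisor $\dv(sx^u)+D''$ is the pullback of the effective $\Q$-Cartier divisor $\dv(s)+D|_{X'}+\dv(x^u)$ on $X'$. So $sx^u$ is a section over $S$ of
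\[
g''_*\cO_{X''}(D'')=[k]^*(g_d)_*\cO_{X_d}(D_d).
\]
This sheaf is globally generated, and its global sections pull back to global sections of $\varphi_n^*\cO_X(D)$. The claim follows.

\emph{Step 3.} Let $\sigma\in\Sigma$ be a maximal cone, $T_\sigma$ its affine chart, and $\Omega:=f_n^{-1}(T_\sigma\times S)$. The space $H^0(\Omega,\varphi_n^*D)$ is spanned by eigenfunctions $sx^w$ in which $s$ is nonzero on just one component of $X'$. For such a section, we claim that
\begin{equation}\label{eq:local}
s\in\sum_{u\in w-\sigma^\vee}V_u.
\end{equation}
Let $R\subset-\sigma^\vee$ be the convex hull of $0$ and a finite set of lattice generators of the cone $-\sigma^\vee$. Then $h_R$ vanishes on $\sigma$ and is positive outside $\sigma$. Let $\mu\colon Y\to X'$ be a log resolution of our component which resolves $R$. It also resolves $w+jR$ for every $j\ge1$.

Let $E\subset Y$ be a prime divisor with $v_E\in\sigma$. Extend $\ord_E$ to a valuation of a component of $U_n$. This valuation has a center on $S$, and it is nonnegative on the coordinate functions $x^{u/n}$ of $T_\sigma$, where $u\in\sigma^\vee\cap M$. So its center on the proper scheme $X_{n,\Sigma}$ lies in $\Omega$. Therefore
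\[
\ord_E(s)+\ord_E(\mu^*D)+\langle w,v_E\rangle\ge0.
\]
Only finitely many prime divisors $E\subset Y$ have $v_E\notin\sigma$, and they all occur in $H_R$ with positive coefficient. Hence $\dv(s)+D_Y+H_{w+jR}\ge0$ for $j\gg0$. That is, $s\in V(w+jR)$, and \eqref{eq:local} follows from Theorem \ref{thm:summation}.

\emph{Step 4.} Assume that $\Sigma$ is adapted. By \eqref{eq:local} and Lemma \ref{lem:denominators}(i), we can write $s=\sum_is_i$ with $s_i\in V_{u_i}$ and $u_i\in\frac1dM\cap(w-\sigma^\vee)$. Then
\[
sx^w=\sum_ix^{w-u_i}\cdot s_ix^{u_i}.
\]
Here $x^{w-u_i}$ is the character $n(w-u_i)\in\sigma^\vee\cap M$, which is a regular function on $T_\sigma$. By Step 2, $sx^w$ is a section of the subsheaf $\cF'\subseteq\cF_{n,\Sigma}(D)$ generated by global sections. The affine open sets $T_\sigma\times S$ cover $G_\Sigma$, so (1) follows.

Under the assumption of (2), the same argument with Lemma \ref{lem:denominators}(ii) shows that every $T[n]$-invariant section over $T_\sigma\times S$ lies in $\cF'$. Since $X_{1,\Sigma}=X_{n,\Sigma}/G[n]$, the sheaf $\cF_{1,\Sigma}(D)$ is the $G[n]$-invariant part of $[n]_*\cF_{n,\Sigma}(D)$. The preimage under $[n]$ of a chart $T_\sigma\times S$ is covered by charts of the same form. So $\cF_{1,\Sigma}(D)\subseteq[n]_*\cF'$, and averaging over $G[n]$ gives a surjection $[n]_*\cF'\to\cF_{1,\Sigma}(D)$. As $[n]_*$ is exact, (2) follows.
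\end{proof}

Next, we verify the assumption of Proposition \ref{prop:reduction} when $m=1$ and the pair is klt over $G$. We need a splitting lemma for $\PP^1$-bundles. Similar splittings for fibrations of abelian varieties underlie \cite{CJ18,PPS17,Vil22}.

\begin{lemma}\label{lem:splitting}
Let $p\colon Z\to Z'$ be the projectivization of a rank two vector bundle on a smooth projective variety. Let $h\colon W\to Z$ be a morphism from a smooth projective variety, and put $\cE:=R^1p_*(h_*\omega_W)$. Then
\[
h_*\omega_W\cong(p^*\cE\otimes\omega_{Z/Z'})\oplus\cG'\qquad\text{with}\qquad R^1p_*\cG'=0.
\]
\end{lemma}

\begin{proof}
Let $e=\dim W$. We use Hodge modules with their filtered right $\mathcal D$-modules \cite{Sai88,Sai90}. Suppose that $\cM$ is a polarizable Hodge module with $F_{-e-1}\cM=0$, and that $b$ is a projective morphism of smooth varieties. By Saito's direct image theorem, $\cH^ib_*\cM$ is a polarizable Hodge module with
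\begin{equation}\label{eq:Saito}
F_{-e-1}\cH^ib_*\cM=0,\qquad F_{-e}\cH^ib_*\cM=R^ib_*F_{-e}\cM.
\end{equation}
In particular, $\cM:=\cH^0h_*\Q_W^H[e]$ has weight $e$ and $F_{-e}\cM=h_*\omega_W$.

Let $\cN:=\cH^{-1}p_*\cM$, which has weight $e-1$. Adjunction gives a morphism $p^*\cN[1]\to\cM$ of polarizable Hodge modules of weight $e$. Since $p$ is smooth with connected fibers of dimension one, this morphism is injective and induces an isomorphism on $\cH^{-1}p_*$, see \cite[4.2.5--4.2.6]{BBD82}. By semisimplicity, $\cM\cong p^*\cN[1]\oplus\cM'$ with $\cH^{-1}p_*\cM'=0$. The relative hard Lefschetz theorem gives $\cH^1p_*\cM'=0$. So $\cG':=F_{-e}\cM'$ satisfies $R^1p_*\cG'=0$ by \eqref{eq:Saito}. Finally,
\[
F_{-e}(p^*\cN[1])=p^*(F_{1-e}\cN)\otimes\omega_{Z/Z'}.
\]
Applying $R^1p_*$ to the decomposition of $F_{-e}\cM$ shows that $F_{1-e}\cN\cong\cE$.
\end{proof}

A \emph{standard bundle} of rank $r$ over $A$ is a fiber product
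\[
q\colon Z=\PP(\cO_A\oplus\beta_1)\times_A\cdots\times_A\PP(\cO_A\oplus\beta_r)\longrightarrow A,\qquad\beta_i\in\Pic^0(A).
\]
The two distinguished sections of the $i$-th factor give disjoint divisors $\Xi_i$ and $\Xi_i'$ on $Z$, and $\cO_Z(\Xi_i-\Xi_i')\in q^*\Pic^0(A)$. Put $\partial Z:=\sum_i(\Xi_i+\Xi_i')$. A basis of $M$ identifies $G$ with $Z\setminus\partial Z$ for a standard bundle $Z$.

Replacing $\beta_i$ by a $k$-th root gives another standard bundle $Z^\sharp$. The $k$-th power map in the $i$-th factor is a finite morphism $Z^\sharp\to Z$ over $A$. It is totally ramified along $\Xi_i$ and $\Xi_i'$, and \'etale elsewhere.

\begin{lemma}\label{lem:standard}
Let $q\colon Z\to A$ be a standard bundle of rank $r$ and $\cG$ a canonical direct summand on $Z$. For all integers $a_1,\ldots,a_r\ge1$, the sheaf $q_*\bigl(\cG(\sum_ia_i\Xi_i)\bigr)$ is $\Pic^0$-generated.
\end{lemma}

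\begin{proof}
We use induction on $r$. The case $r=0$ follows from the klt case of Theorem \ref{thm:Meng}. For $r\ge1$, factor $q$ as $q'\circ p$, where $p\colon Z\to Z'$ forgets the last factor. Write $\Xi=\Xi_r$ and $\Xi'=\Xi'_r$. Let $H$ be the $q'$-ample divisor $\sum_{i<r}a_i\Xi_i$ on $Z'$, and put
\[
\Phi_a(\cG):=q_*\bigl(\cG(a\Xi+p^*H)\bigr)\qquad(a\ge1).
\]
The induction hypothesis gives the following.
\begin{enumerate}
\item[$(*)$] If $p_*(\cG(a\Xi))$ is a finite direct sum of canonical direct summands twisted by elements of $q'^*\Pic^0(A)$, then $\Phi_a(\cG)$ is $\Pic^0$-generated.
\end{enumerate}
We may assume that $\cG=h_*\omega_W$ with $W$ smooth, projective and connected. If $h(W)\subseteq\Xi\cup\Xi'$, then $h(W)$ misses one of the two divisors. So $h^*\cO_Z(\Xi)$ comes from $\Pic^0(A)$, and $(*)$ applies. Otherwise, after blowing up $W$, we may assume that $E:=(h^*(\Xi+\Xi'))_{\rm red}$ has simple normal crossings.

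\emph{Step 1.} We reduce to the case where $\Phi_1(\cG)$ is $\Pic^0$-generated. Let $k$ be divisible by all the multiplicities of $h^*(\Xi+\Xi')$, and let $Z^\sharp\to Z$ be the $k$-th power map in the last factor. Let $W^\sharp$ be the normalization of $W\times_ZZ^\sharp$, with projections $\nu$ and $h^\sharp$. Over a component of multiplicity $b$, the ramification index of $\nu$ is $k/b$. So the Cartier divisor $E^\sharp:=h^{\sharp*}(\Xi^\sharp+\Xi'^\sharp)$ is reduced, and
\[
K_{W^\sharp}+E^\sharp=\nu^*(K_W+E).
\]
Thus $K_{W^\sharp}$ is Cartier and $(W^\sharp,E^\sharp)$ is lc. Since $W^\sharp\setminus E^\sharp$ is smooth, $(W^\sharp,tE^\sharp)$ is klt for $0\le t<1$. In particular, $W^\sharp$ has rational singularities, and $\cG^\sharp:=h^\sharp_*\omega_{W^\sharp}$ is the pushforward of the canonical bundle of a resolution.

By the trace map, $\omega_W$ is a direct summand of $\nu_*\omega_{W^\sharp}$. So $\Phi_a(\cG)$ is a direct summand of the sheaf $\Phi_{ka}(\cG^\sharp)$ formed on $Z^\sharp$. Since $\Pic^0(A)$ is divisible, a twist of $K_{W^\sharp}+h^{\sharp*}\Xi^\sharp$ by an element of $\Pic^0(A)$ is $\Q$-linearly equivalent to $K_{W^\sharp}+\frac12E^\sharp$. By Lemma \ref{lem:cds}(1) and $(*)$, the sheaf $\Phi_1(\cG^\sharp)$ is $\Pic^0$-generated. We replace $(Z,\cG)$ by $(Z^\sharp,\cG^\sharp)$.

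\emph{Step 2.} Decompose $\cG\cong(p^*\cE\otimes\omega_{Z/Z'})\oplus\cG'$ by Lemma \ref{lem:splitting}. The sheaf $\cE$ is a canonical direct summand by Lemma \ref{lem:cds}(2). The sheaf $p_*(\omega_{Z/Z'}(a\Xi))$ is a direct sum of $a-1$ line bundles in $q'^*\Pic^0(A)$. So $(*)$ applies to the first summand.

For $\cG'$ we use induction on $a$. The case $a=1$ holds by Step 1. For $a\ge2$, we claim that
\[
R^1q_*\bigl(\cG'((a-2)\Xi+p^*H)\bigr)=0.
\]
If $a>2$, the twist is $q$-ample and Lemma \ref{lem:cds}(2) applies. If $a=2$, the claim follows from the Leray spectral sequence, since $R^1p_*\cG'=0$ and $R^1q'_*((p_*\cG')(H))=0$. Now tensor the locally split sequence
\[
0\longrightarrow\cO_Z(-\Xi-\Xi')\longrightarrow\cO_Z(-\Xi)\oplus\cO_Z(-\Xi')\longrightarrow\cO_Z\longrightarrow0
\]
with $\cG'(a\Xi+p^*H)$ and apply $q_*$. By the claim, $\Phi_a(\cG')$ is a quotient of $\Phi_{a-1}(\cG')\oplus(\Phi_{a-1}(\cG')\otimes\beta)$ for some $\beta\in\Pic^0(A)$. So it is $\Pic^0$-generated.
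\end{proof}

\begin{prop}\label{prop:m=1}
Let $f\colon X\dashrightarrow G$ be a log map such that $g=\pi\circ f$ is a morphism and $(X,\Delta)$ is klt over $G$. Let $D\sim_\Q m(K_X+\Delta)$ be Cartier, with $m\ge1$ rational. Then there is $k\ge1$ such that $[k]^*g_*\cO_X(lD)$ is globally generated for all $l\ge1$.
\end{prop}

\begin{proof}
Write $G=Z\setminus\partial Z$ for a standard bundle $q\colon Z\to A$. Let $\mu\colon Y\to X$ be a log resolution on which $f$ induces a morphism $h\colon Y\to Z$, and write $K_Y+\Theta=\mu^*(K_X+\Delta)$. Since the pair is klt over $G$, every component of $\Theta$ with coefficient one lies in $h^*\partial Z$. Since $f$ is a log map, every component of $h^*\partial Z$ is exceptional or has coefficient one in $\Theta$. So for an integer $b\gg0$, the divisor
\[
\Theta_b:=\Theta-\frac1bh^*\partial Z
\]
has simple normal crossing support, its coefficients are less than one, and its negative part $\Theta_b^-$ is exceptional. Put $\cV_l:=g_*\cO_X(lD)$.

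\emph{Step 1.} We show that $\cV_1$ is $\Pic^0$-generated when $m=1$. Let $B:=\{\Theta_b\}$ and $L:=\mu^*D-\lfloor\Theta_b\rfloor$. Then $(Y,B)$ is klt, $\mu_*\cO_Y(L)=\cO_X(D)$, and
\[
L\sim_\Q K_Y+B+\frac1bh^*\partial Z.
\]
Let $Z^\sharp\to Z$ be the $b$-th power map in all the factors. Let $Y'$ be a resolution of a component of $Y\times_ZZ^\sharp$, with maps $\nu\colon Y'\to Y$ and $h'\colon Y'\to Z^\sharp$, such that $\nu^*B$ has simple normal crossing support. The morphism $\nu$ is generically finite and surjective. Put
\[
L':=\nu^*L+K_{Y'/Y}-\lfloor\nu^*B\rfloor\sim_\Q K_{Y'}+\{\nu^*B\}+h'^*\partial Z^\sharp.
\]
As $(Y,B)$ is klt, the coefficients of $\nu^*B-K_{Y'/Y}$ are less than one by \cite[Proposition 5.20]{KM98}. Hence $\nu^*L\le L'\le\nu^*L+K_{Y'/Y}$. The trace map $\nu_*\omega_{Y'/Y}\to\cO_Y$ then shows that $\cO_Y(L)$ is a direct summand of $\nu_*\cO_{Y'}(L')$.

By Lemma \ref{lem:cds}(1), $\cG:=h'_*\cO_{Y'}(L'-h'^*\partial Z^\sharp)$ is a canonical direct summand. We have shown that $\cV_1$ is a direct summand of the pushforward of $\cG(\partial Z^\sharp)$ to $A$. Up to a twist from $\Pic^0(A)$, the divisor $\partial Z^\sharp$ is linearly equivalent to $2\sum_i\Xi_i^\sharp$. So $\cV_1$ is $\Pic^0$-generated by Lemma \ref{lem:standard}.

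\emph{Step 2.} We show that each $\cV_l$ is a quotient of a finite direct sum of torsion line bundles. If $lm>1$, this is Theorem \ref{thm:Meng}. If $l=m=1$, we use a density argument from the proof of \cite[Theorem 1.4]{Men26}. Let $\cV'\subseteq\cV_1$ be the sum of the images of all morphisms from torsion line bundles. For each $j$, the closed set $\{\alpha\mid h^0(\cV'\otimes\alpha)\ge j\}$ contains the torsion points of $\{\alpha\mid h^0(\cV_1\otimes\alpha)\ge j\}$. These points are dense in the latter set by Theorem \ref{thm:Shibata}. Thus $H^0(\cV'\otimes\alpha)=H^0(\cV_1\otimes\alpha)$ for every $\alpha\in\Pic^0(A)$. By Step 1, $\cV'=\cV_1$.

\emph{Step 3.} We find one $k$ for all $l$. Let $H$ be a very ample divisor on $A$. All its twists by $\Pic^0(A)$ are globally generated, so $\cV_l(lH)$ is globally generated for $l\ge1$ by Step 2. For $b\gg0$, the divisor $\frac1b\partial Z+\frac1mq^*H$ is ample. Choose a general effective $\Q$-divisor $H_1$, with small coefficients, which is $\Q$-linearly equivalent to its pullback to $Y$. Then $(Y,\Theta_b^++H_1)$ is klt, and
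\[
K_Y+\Theta_b^++H_1\sim_\Q\frac1m\mu^*(D+g^*H)+\Theta_b^-.
\]
Log canonical rings of projective klt pairs are finitely generated by \cite[Corollary 1.1.2]{BCHM10}. Therefore the ring
\begin{equation}\label{eq:ring}
\bigoplus_{l\ge0}H^0\bigl(X,l(D+g^*H)\bigr)=\bigoplus_{l\ge0}H^0\bigl(A,\cV_l(lH)\bigr)
\end{equation}
is generated in degrees at most $l_0$, for some $l_0$. Since $\cV_l(lH)$ is globally generated, the multiplication map $\bigoplus_{j=1}^{l_0}\cV_j\otimes\cV_{l-j}\to\cV_l$ is surjective for $l>l_0$. So any $k$ which works for $\cV_1,\ldots,\cV_{l_0}$ works for every $\cV_l$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{thm:torus}]
Here $A$ is a point, so the assumption of Proposition \ref{prop:reduction} holds for every $k$. The theorem is part (1) of that proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
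By \cite[Theorem 10.4]{Fuj11}, there is a projective crepant birational morphism $(X',\Delta')\to(X,\Delta)$ from a dlt pair, all of whose exceptional divisors have coefficient one in $\Delta'$. The induced map from $X'$ to $G$ is a log map, and the lc places do not change. The sheaves $\cF_{n,\Sigma}(D)$ do not change either, by the projection formula. A rational map from a projective dlt pair to an abelian variety is a morphism by \cite[Corollary 1.7]{HM07}. So we may assume that $g=\pi\circ f$ is a morphism.

Choose an admissible set $\cA$, and let $d=d(\cA)$. There is $k_0\ge1$ such that $[k_0]^*(g_d)_*\cO_{X_d}(D_d)$ is globally generated. This follows from Theorem \ref{thm:Meng} in case (a) and from Proposition \ref{prop:m=1} in case (b), both applied to $(X_d,\Delta_d)$. In case (c) we take $k_0=1$. Every positive multiple of $k_0$ has the same property. By Proposition \ref{prop:reduction}(1), statement (1) holds with $n_0=dk_0$ and any fan $\Sigma_0$ adapted to $\cA$.

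The set $\cA$ does not depend on $D$, and in cases (b) and (c) one $k_0$ works for all $lD$. This proves (3). For (2), choose $\cA$ so that it contains a vector on each ray of $\Sigma$, and use Proposition \ref{prop:reduction}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:open}]
Let $X$ be a smooth projective compactification of $U$ such that $\Delta:=X\setminus U$ is a simple normal crossing divisor. Let $D=K_X+\Delta$. Then $f$ is a log map, and the pair is klt over $G$ by the valuative criterion of properness. Properness also gives $f_n^{-1}(G)=U_n$, so $\cF_{n,\Sigma}(lD)|_G=[n]^*f_*\omega_U^{\otimes l}$. The space of global sections of $\cF_{n,\Sigma}(lD)$ is $H^0(X_n,l(K_{X_n}+\Delta_n))$. This is the space of logarithmic $l$-canonical forms on $U_n$, because $(X_n,\Delta_n)$ is lc and $\Delta_n=X_n\setminus U_n$ is reduced. Now apply Theorem \ref{thm:main}(1) and (3). If $f$ is finite, then $f_n^*(f_n)_*\omega_{U_n}\to\omega_{U_n}$ is surjective, which gives the last statement.
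\end{proof}

\begin{rem}\label{rem:fg}
For $m>1$, the proof of Proposition \ref{prop:m=1} uses the klt assumption only to show that \eqref{eq:ring} is finitely generated. Up to Veronese subrings, this is the log canonical ring of the lc pair $(X,\Delta+\frac1{2m}g^*H')$ for a general $H'\in|2H|$. So Theorem \ref{thm:main}(3) holds in case (a) if log canonical rings of projective lc pairs of dimension $\dim X$ are finitely generated. By \cite{Has18}, this finite generation follows from the nonvanishing and log abundance theorems announced in \cite{OAI26}. No other statement in this paper depends on that preprint.
\end{rem}

\section{Counterexamples}\label{sec:counter}

The examples below are direct computations, and they do not use the results of Section \ref{sec:positivity}.

\begin{proof}[Proof of Theorem \ref{thm:counter m=1}]
We have $\dim A>0$. Choose a smooth ample divisor on $A$, and let $S_1$ and $S_2$ be its pullbacks to $W:=A\times A$ under the two projections. Let $b\colon X_0\to W$ be the blowup of $C:=S_1\cap S_2$, with exceptional divisor $E$. Let $\Delta_0$ be the strict transform of $S_1+S_2$. It is a smooth divisor, and
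\[
K_{X_0}+\Delta_0\sim b^*(S_1+S_2)-E.
\]
Let $s\colon W\to A$ be the addition map, and put
\[
\cV:=(sb)_*\cO_{X_0}(K_{X_0}+\Delta_0)=s_*\bigl(\cI_C(S_1+S_2)\bigr).
\]
Consider the Koszul sequence
\[
0\longrightarrow\cO_W\longrightarrow\cO_W(S_1)\oplus\cO_W(S_2)\longrightarrow\cI_C(S_1+S_2)\longrightarrow0.
\]
Each $S_i$ is ample on the fibers of $s$, so $R^1s_*\cO_W(S_i)=0$. Hence the connecting map
\[
\delta\colon\cV\longrightarrow R^1s_*\cO_W\cong\cO_A^{\oplus\dim A}
\]
is surjective.

We claim that $\delta$ kills $H^0(A,\cV\otimes\alpha)$ for every $\alpha\in\Pic^0(A)$. If $\alpha$ is nontrivial, the twisted target has no sections. If $\alpha$ is trivial, the map on sections factors through the connecting map $H^0(W,\cI_C(S_1+S_2))\to H^1(W,\cO_W)$. This map is zero, because
\[
H^1(W,\cO_W)\longrightarrow H^1(W,\cO_W(S_1))\oplus H^1(W,\cO_W(S_2))
\]
is injective by the K\"unneth formula. This proves the claim. It follows that all global sections of $[n]^*\cV$ lie in the kernel of $[n]^*\delta$. So $[n]^*\cV$ is not globally generated at any point of $A$.

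Now write $G=Z\setminus\partial Z$ for a standard bundle $Z$. Let $X:=X_0\times_AZ$, and let $\Delta$ be the sum of the pullbacks of $\Delta_0$ and $\partial Z$. The pair $(X,\Delta)$ is log smooth, and the projection defines a log map $f\colon X\dashrightarrow G$. Since $K_{Z/A}+\partial Z\sim0$, the divisor $D:=K_X+\Delta$ is the pullback of $K_{X_0}+\Delta_0$. By flat base change,
\[
\cF_{n,\Sigma}(D)|_G=\pi^*[n]^*\cV.
\]
The proper morphism $X_{n,\Sigma}\to X_0\times_{A,[n]}A$ of normal schemes has connected fibers, because $U_n$ is a $T$-torsor over its target. So every global section of $\cF_{n,\Sigma}(D)$ comes from $H^0(A,[n]^*\cV)$. These sections do not generate $\cF_{n,\Sigma}(D)$ at any point of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter sharp}]
(1) Let $x,y$ be coordinates on $G=\Gm^2\subset\mathbb A^2\subset\PP^2$. The characters $z:=x^2y^{-3}$ and $z':=xy^{-1}$ form another system of coordinates. Use them to embed $G$ in $X:=\PP^1\times\PP^1$, and let $f$ be the identity of $G$. Put
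\[
\Delta:=(X\setminus G)+\frac1m\{z=1\},\qquad D:=\{z=\infty\}.
\]
Then $(X,\Delta)$ is log smooth lc, $f$ is a log map, and $D\sim_\Q m(K_X+\Delta)$.

Identify $U_n$ with $G$ through $f_n$. The global sections of $\cF_{n,\Sigma}(D)$ are spanned by $1,z,\ldots,z^n$. The function $(z')^2=yz$ is a section of $2\varphi_n^*D$ over $f_n^{-1}(\mathbb A^2)$. Since $X_{n,\Sigma}$ is normal, $z'$ is a section of $\cF_{n,\Sigma}(D)$ over $\mathbb A^2$. However,
\[
xy^{-1}\notin\sum_{i=0}^n\C[x,y]\,x^{2i}y^{-3i}.
\]
So $\cF_{n,\Sigma}(D)$ is not globally generated.

(2) Let $X=(\PP^1)^r$, let $\Delta$ be its toric boundary, and let $D=0$. Let $f\colon\Gm^r\to T$ be the isogeny which sends the standard basis of cocharacters to $v_1,\ldots,v_r$. The nonzero vectors $v_E$ are the $\pm v_i$, so $\cA$ is admissible. The sheaf $\cF_{n,\Sigma}(D)$ has rank $\deg f$, and the dimension of its space of global sections is the number of connected components of $U_n$. If it is globally generated, the \'etale cover $U_n\to T$ must be trivial. This means that $nN\subseteq\sum_i\Z v_i$, that is, $d(\cA)$ divides $n$.
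\end{proof}

\begin{rem}
The coefficient one in the definition of a log map is necessary. Take the identity of $\Gm\subset\PP^1$, with $\Delta=(1-\frac1m)\{0\}+\{\infty\}$ and $D=-\{0\}$. Then $D\sim_\Q m(K_{\PP^1}+\Delta)$, and $D$ has no sections on any cover.

Nor does Corollary \ref{coro:open} extend to other connected algebraic groups. Such a group contains $\mathbb G_{\mathrm a}$, so each of its finite \'etale covers is covered by affine lines and has no nonzero logarithmic pluricanonical forms. The identity map is then a counterexample.
\end{rem}

\end{document}
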